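\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ds}{/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator*{\Res}{Res}

\title[Pipe deformations and skew Cauchy identities]{Pipe deformations of Grothendieck polynomials and a classification of skew Cauchy identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach two dual bases of symmetric functions to every labeled pipe dream in the quadrant and prove a skew Cauchy identity for them, with product formulas for both skew functions in one variable. Pipe dreams made of crosses give refined canonical Grothendieck polynomials, and those made of elbows give double Schur functions. Up to a change of variable, these are all the deformations of Schur functions that branch along strips. We also determine all such deformations of Macdonald functions for $qt(q-t)\ne0$. None of them degenerates to Grothendieck polynomials.
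\end{abstract}

\maketitle

\section{Introduction}

The symmetric Grothendieck polynomials $G_\lambda$ \cite{fk,buch} and their duals $g_\lambda$ \cite{lp} are inhomogeneous deformations of Schur functions that come from the K-theory of Grassmannians. Yeliussizov \cite{y19} proved that they satisfy the skew Cauchy identity
\begin{equation}\label{cauchy}
\sum_\lambda G_{\lambda\ds\mu}(\bx)\,g_{\lambda/\nu}(\by)=\prod_{i,j}\frac1{1-x_iy_j}\sum_\kappa G_{\nu\ds\kappa}(\bx)\,g_{\mu/\kappa}(\by).
\end{equation}
Any two dual bases obey an identity of this shape when their skew functions are defined by the coproduct. The substance of \eqref{cauchy} is that in one variable both skew functions are explicit products, with $G_{\lambda\ds\mu}(x)$ supported on horizontal strips and $(\omega G_{\lambda\ds\mu})(x)$ on vertical strips.

The identity has been extended in two directions. With the same kernel, it holds for canonical Grothendieck polynomials \cite{y17,gz}. Iwao, Motegi and Scrimshaw \cite{ims} proved it for the refinement of \cite{hjkss}, which has one parameter for each row and each column. With the Hall--Littlewood and $q$-Whittaker kernels, there are inhomogeneous families of the same kind \cite{bor,bk,kor,gwz,gy}. This raises two questions: what is the most general form of \eqref{cauchy}, and does it lift to Macdonald functions? We answer both, as follows.

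\subsection{Skew Cauchy identity}
For all $i,j\ge1$, write a complex number $a_{ij}$ on the east side of the box $(i,j)$ and a complex number $b_{ij}$ on its south side. We call this a \emph{pipe labeling} if, as multisets,
\begin{equation}\label{pipe}
\{a_{ij},b_{ij}\}=\{a_{i+1,j},b_{i,j+1}\}\qquad(i,j\ge1).
\end{equation}
For a horizontal strip $\lambda/\mu$, put
\begin{equation}\label{Gone}
G_{\lambda\ds\mu}(x)=\frac{x^{|\lambda/\mu|}}{\prod_{j\le\lambda_1}(1-a_{1j}x)}\prod_{i:\,\mu_i>\lambda_{i+1}}\Big[(1-b_{i,\lambda_{i+1}+1}\,x)\prod_{\lambda_{i+1}<j<\mu_i}(1-a_{ij}x)\Big].
\end{equation}
For any skew shape $\lambda/\mu$, put
\begin{equation}\label{gone}
g_{\lambda/\mu}(y)=\prod_{(i,j)\in\lambda/\mu}(\mathrm s_{ij}-\mathrm w_{ij}),
\end{equation}
where
\[
\mathrm s_{ij}=\begin{cases}b_{ij},&(i+1,j)\in\lambda/\mu,\\ y,&\text{otherwise},\end{cases}\qquad
\mathrm w_{ij}=\begin{cases}a_{i,j-1},&(i,j-1)\in\lambda/\mu,\\ 0,&\text{otherwise}.\end{cases}
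\]
In all other cases these functions are zero. In several variables, define
\[
G_{\lambda\ds\mu}(x_1,\dots,x_n)=\sum_\nu G_{\lambda\ds\nu}(x_1)\,G_{\nu\ds\mu}(x_2,\dots,x_n),
\]
and likewise for $g$. Write $G_\lambda=G_{\lambda\ds\varnothing}$ and $g_\lambda=g_{\lambda/\varnothing}$.

\begin{theorem}\label{main}
For every pipe labeling, $G_{\lambda\ds\mu}$ and $g_{\lambda/\mu}$ are symmetric functions, and \eqref{cauchy} holds for all partitions $\mu,\nu$.
\end{theorem}

The labeling $a_{ij}=0$, $b_{ij}=\beta$ gives the functions $G^\beta,g^\beta$ and the theorem of \cite{y19}. The labeling $a_{ij}=\alpha_j$, $b_{ij}=\beta_i$ gives the identity of \cite{ims}, up to sign conventions. If $a_{ij}=b_{i,j+1}$ depends only on $j-i$, we get Molev's double Schur functions and their duals \cite{molev}. These are the two extreme cases. In general \eqref{pipe} leaves a free binary choice at every vertex of the quadrant.

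\subsection{Classification}
Fix $0\le q,t<1$. Let $P_\lambda,Q_\lambda$ be the Macdonald functions and $\omega_{q,t}$ the Macdonald automorphism \cite[Ch.~VI]{mac}. For $q=t$ these are the Schur functions and $\omega$.

\begin{definition}\label{def}
A \emph{strip deformation} is a family of symmetric power series $F_\lambda=Q_\lambda+(\text{higher degree})$, with $F_\varnothing=1$, whose skew functions, defined by $F_\lambda(\bx,\bx')=\sum_\mu F_{\lambda/\mu}(\bx)F_\mu(\bx')$, satisfy in one variable:
\begin{itemize}
\item[(H)] $F_{\lambda/\mu}(x)=0$ unless $\lambda/\mu$ is a horizontal strip;
\item[(V)] $(\omega_{q,t}F_{\lambda/\mu})(x)=0$ unless $\lambda/\mu$ is a vertical strip.
\end{itemize}
Its \emph{loop weights} $c_\mu$ are defined by $F_{\mu/\mu}(x)=1+\frac{1-t}{1-q}c_\mu x+O(x^2)$.
\end{definition}

For $G^\beta$ we have $c_\mu=-\beta\, i(\mu)$, where $i(\mu)$ counts removable boxes. These are the loops in the dual filtered graphs of \cite{y19}. The next result says that Theorem~\ref{main} cannot be enlarged.

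\begin{theorem}\label{schur}
Let $q=t$. The strip deformations are exactly the families
\[
F_\lambda(\bx)=G_\lambda(\phi(x_1),\phi(x_2),\dots),
\]
where $G$ comes from a pipe labeling and $\phi\in x+x^3\C[[x]]$. The labeling and $\phi$ are determined by $F$.
\end{theorem}

Lascoux and Warnaar \cite{lw} asked which branching rules produce symmetric functions. The closest classification results are due to Okounkov \cite{ok} and Korotkikh \cite{kor}. They treat interpolation polynomials with nondegenerate nodes, whose $i$th coordinate depends only on $\mu_i$ or only on $\mu_i-\mu_{i+1}$, respectively. We assume nothing of this kind.

\subsection{The Macdonald kernel}
For $qt\ne0$ and a box $s=(i,j)$, put $\chi_s=q^{j-1}t^{1-i}$.

\begin{theorem}\label{macd}
Let $qt(q-t)\ne0$. For $A,B\in\C$, put $\Theta_\lambda=\sum_{s\in\lambda}(A\chi_s+B\chi_s^{-1})$. For each of the following two sets of loop weights there is exactly one strip deformation:
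\begin{itemize}
\item[(i)] $c_\lambda=\Theta_\lambda$ for all $\lambda$;
\item[(ii)] $c_\varnothing=0$, $c_{(1)}=-\Theta_{(1)}$, and $c_\lambda=\Theta_\lambda-\Theta_{(1)}$ for $|\lambda|\ge2$.
\end{itemize}
Every strip deformation arises in this way.
\end{theorem}

Family (i) is dual to the interpolation Macdonald functions, and its existence is essentially known \cite{rains,lw,olsh}. Family (ii) is an elementary modification of it. The new assertion is that there are no others.

\begin{corollary}\label{nogo}
For $\beta\ne0$, the family $G^\beta$ is not a coefficientwise limit of strip deformations with $qt(q-t)\ne0$ and $(q,t)\to(q_0,q_0)$, $0\le q_0<1$.
\end{corollary}

So, within Definition~\ref{def}, Grothendieck polynomials have no Macdonald analogue. We do not exclude analogues that give up (H), (V) or the kernel. One case is left incomplete. On the half-axes $t=0<q$ and $q=0<t$ we prove that a strip deformation is determined by its loop weights (Lemma~\ref{unique}), but we do not list the possible weights.

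\section{Partitions and pipe labelings}

Diagrams are drawn in English notation. A \emph{corner} of $\mu$ is a box that is addable to $\mu$ or removable from it. A \emph{rook strip} is a strip that is both horizontal and vertical. We write $\Lambda$ for the ring of symmetric functions over $\C$ and $\hat\Lambda$ for its completion.

The \emph{vertex} $(i,j)$ is the point where the boxes $(i,j)$ and $(i+1,j+1)$ meet. Condition \eqref{pipe} says that it is of at least one of two types:
\[
\text{\emph{cross}: }\ a_{i+1,j}=a_{ij},\ b_{i,j+1}=b_{ij};\qquad
\text{\emph{elbow}: }\ b_{i,j+1}=a_{ij},\ a_{i+1,j}=b_{ij}.
\]
The labels $a_{1j}$, $b_{i1}$ and the types of all vertices can be chosen freely. The labels then travel along the pipes of the resulting pipe dream.

Add a column $0$ with $a_{i0}=0$ and $b_{i0}=b_{i1}$. Define rational functions $\varphi_{ij}(z)$ by $\varphi_{11}=1$ and
\begin{equation}\label{phi}
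\varphi_{ij}=(z-a_{ij})\,\varphi_{i,j+1},\qquad \varphi_{i+1,j}=(z-b_{ij})\,\varphi_{ij}.
\end{equation}
Thus a step west or south multiplies $\varphi$ by $z$ minus the label crossed. The consistency of \eqref{phi} is exactly \eqref{pipe}. (These functions are analogous to the discrete exponentials of \cite{kenyon}.) At infinity, $\varphi_{ij}=z^{i-j}(1+\tau_{ij}z^{-1}+\cdots)$, where
\begin{equation}\label{tau}
\tau_{11}=0,\qquad a_{ij}=\tau_{i,j+1}-\tau_{ij},\qquad b_{ij}=\tau_{ij}-\tau_{i+1,j}.
\end{equation}

\section{Symmetric skew Grothendieck polynomials}

\begin{proposition}\label{bialt}
Put $z_k=1/x_k$. For $\ell(\lambda)\le n$,
\[
G_\lambda(x_1,\dots,x_n)=\frac{\det[\varphi_{i,\lambda_i+1}(z_k)]_{i,k=1}^n}{\det[z_k^{i-1}]_{i,k=1}^n}.
\]
\end{proposition}

\begin{proof}
We check that the right side obeys the branching rule. Put $u_i=\varphi_{i,\lambda_i+1}$ and $w=z_1$. Divide row $i$ of the numerator by $u_i(w)$, and subtract from each row the preceding one. The first column becomes $(1,0,\dots,0)^T$.

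Walk from the box $(i,\lambda_i+1)$ to $(i+1,\lambda_{i+1}+1)$ by going west and then one step south. By \eqref{phi}, each step $s\to s'$ satisfies
\[
\frac{\varphi_{s'}(z)}{\varphi_{s'}(w)}-\frac{\varphi_s(z)}{\varphi_s(w)}=(z-w)\frac{\varphi_s(z)}{\varphi_{s'}(w)}.
\]
The steps start at the boxes $s=(i,\mu_i+1)$ with $\lambda_{i+1}\le\mu_i\le\lambda_i$. We have $s'=(i,\mu_i)$ if $\mu_i>\lambda_{i+1}$, and $\varphi_{s'}=u_{i+1}$ otherwise. Sum over the steps and expand by multilinearity. The factors $z_k-w$ cancel against the Vandermonde determinant. The ratio of determinants for $\mu$ in $x_2,\dots,x_n$ then appears with coefficient
\[
u_1(w)\prod_{i:\,\mu_i>\lambda_{i+1}}\frac{u_{i+1}(w)}{\varphi_{i,\mu_i}(w)},
\]
which equals $G_{\lambda\ds\mu}(x_1)$ by \eqref{phi}.
\end{proof}

Clearly $G_\lambda(x_1,\dots,x_n)=0$ for $\ell(\lambda)>n$, and $G_{\lambda\ds\mu}(0)=\delta_{\lambda\mu}$. Hence $G_\lambda\in\hat\Lambda$. Expanding the determinant gives
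\begin{equation}\label{first}
G_\lambda=s_\lambda+\sum_{(i,j)\text{ addable}}\tau_{ij}\,s_{\lambda+(i,j)}+(\text{higher degree}).
\end{equation}
So the $G_\lambda$ form a topological basis of $\hat\Lambda$. By definition,
\begin{equation}\label{branch}
G_\lambda(\bx,\bx')=\sum_\mu G_{\lambda\ds\mu}(\bx)\,G_\mu(\bx'),
\end{equation}
and therefore $G_{\lambda\ds\mu}$ is symmetric too.

\section{Skew Cauchy identity}

Let $g_{\lambda/\mu}(y\,|\,y')$ be the product \eqref{gone} with the value $0$ in the definition of $\mathrm w_{ij}$ replaced by an indeterminate $y'$.

\begin{proposition}[Pieri rule]\label{pieri}
We have
\[
\prod_k\frac{1-x_ky'}{1-x_ky}\;G_\mu(\bx)=\sum_{\lambda\supseteq\mu}g_{\lambda/\mu}(y\,|\,y')\,G_\lambda(\bx).
\]
\end{proposition}

\begin{proof}
Work in $n\ge\ell(\lambda),\ell(\mu)$ variables and expand everything in the $z_k^{-1}$. For a symmetric power series $H$, let $\mathcal L_\lambda(H)$ be the coefficient of $(z_1\cdots z_n)^{-1}$ in
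\[
H\,\det[z_k^{i-1}]\prod_i\varphi_{i,\lambda_i}(z_i)^{-1}.
\]
It depends only on the terms of $H$ of degree at most $|\lambda|$. By Proposition~\ref{bialt}, $\mathcal L_\lambda$ takes the left side of the Pieri rule to $\det M$, where
\[
M_{ij}=[z^{-1}]\ \frac{z-y'}{z-y}\cdot\frac{\varphi_{j,\mu_j+1}(z)}{\varphi_{i,\lambda_i}(z)}.
\]
It suffices to show that $\det M=g_{\lambda/\mu}(y\,|\,y')$. Indeed, the case $y'=y$ then gives $\mathcal L_\lambda(G_\mu)=\delta_{\lambda\mu}$, so $\mathcal L_\lambda$ extracts the coefficient of $G_\lambda$.

By degree, $M_{ij}=0$ if $\lambda_i-i<\mu_j-j$, and $M_{ij}=1$ if equality holds. If $\mu_r>\lambda_r$ for some $r$, then $M_{ij}=0$ for $i\ge r\ge j$, so $\det M=0$. Let $\mu\subseteq\lambda$. If $\lambda_{r+1}\le\mu_r$, then $M_{ij}=0$ for $i>r\ge j$. So $M$ is block triangular. It has a block $(1)$ for each empty row of $\lambda/\mu$, and one block for each connected component.

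Consider a component in rows $p,\dots,r$. Each $M_{ij}$ is a sum of residues. The residues at $z=y$ form a matrix of rank one, with entries $(y-y')\varphi_{j,\mu_j+1}(y)/\varphi_{i,\lambda_i}(y)$. Let $L$ be the matrix of the remaining residues. For $j\ge i$, the box $(j,\mu_j+1)$ lies weakly southwest of $(i,\lambda_i)$, so $\varphi_{j,\mu_j+1}/\varphi_{i,\lambda_i}$ is a polynomial and $L_{ij}=0$. Subtracting multiples of row $p$ from the other rows shows that the block has determinant
\begin{equation}\label{block}
(y-y')\,\frac{\varphi_{r,\mu_r+1}(y)}{\varphi_{p,\lambda_p}(y)}\prod_{i=p}^{r-1}(-L_{i+1,i}).
\end{equation}
Put $b_i=b_{i,\lambda_{i+1}}$. By \eqref{phi},
\[
\frac{\varphi_{i,\mu_i+1}}{\varphi_{i+1,\lambda_{i+1}}}=\frac{\prod_{\mu_i<j<\lambda_{i+1}}(z-a_{ij})}{z-b_i},
\qquad\text{so}\qquad
-L_{i+1,i}=\frac{b_i-y'}{y-b_i}\prod_{\mu_i<j<\lambda_{i+1}}(b_i-a_{ij}).
\]
Compute the ratio in \eqref{block} by walking along the southeast rim of the component. The south steps cancel the denominators $y-b_i$. The west steps, together with $y-y'$, give the factors of $g_{\lambda/\mu}(y\,|\,y')$ for the boxes with no south neighbor. It remains to see that
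\[
(b_i-y')\prod_{\mu_i<j<\lambda_{i+1}}(b_i-a_{ij})=(b_{i,\mu_i+1}-y')\prod_{\mu_i<j<\lambda_{i+1}}(b_{i,j+1}-a_{ij}).
\]
If none of the vertices $(i,j)$ in this range is an elbow, then all the labels $b$ here equal $b_i$. Otherwise the rightmost elbow has $a_{ij}=b_{i,j+1}=b_i$, and both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Pi(\bx,\by)=\prod_{i,j}(1-x_iy_j)^{-1}$. Iterating Proposition~\ref{pieri} with $y'=0$ gives
\begin{equation}\label{iter}
\Pi(\bx,\by)\,G_\nu(\bx)=\sum_\lambda g_{\lambda/\nu}(\by)\,G_\lambda(\bx).
\end{equation}
In particular $g_{\lambda/\nu}$ is symmetric. Replace $\bx$ by $(\bx,\bx')$ and use \eqref{branch}. The right side becomes $\sum_{\lambda,\mu}g_{\lambda/\nu}(\by)G_{\lambda\ds\mu}(\bx)G_\mu(\bx')$. By \eqref{iter} for $\bx'$, the left side becomes
\[
\Pi(\bx,\by)\sum_{\kappa,\mu}G_{\nu\ds\kappa}(\bx)\,g_{\mu/\kappa}(\by)\,G_\mu(\bx').
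\]
Now compare the coefficients of $G_\mu(\bx')$.
\end{proof}

\begin{remark}
The role of \eqref{pipe} is already visible for $\mu=(2)$, $\nu=\varnothing$ and single variables. With arbitrary labels, the two sides of \eqref{cauchy} differ by
\[
\frac{x^2y\,b_{11}(b_{12}-a_{11})(a_{11}-a_{21})}{(1-a_{11}x)(1-xy)}.
\]
\end{remark}

\subsection{Corollaries}
The case $\mu=\nu=\varnothing$ says that $\{G_\lambda\}$ and $\{g_\lambda\}$ are dual for the Hall inner product. Let $G^*,g^*$ correspond to the pipe labeling $a^*_{ij}=-b_{ji}$, $b^*_{ij}=-a_{ji}$.

\begin{corollary}\label{omega}
We have $\omega G_{\lambda\ds\mu}=G^*_{\lambda'\ds\mu'}$. Hence $\{G_\lambda\}$ is a strip deformation for $q=t$.
\end{corollary}

\begin{proof}
We first show that $g_{\lambda/\mu}(y\,|\,y')=g^*_{\lambda'/\mu'}(-y'\,|\,{-y})$. We may assume that $\lambda/\mu$ is connected. If an interior vertex of the shape is an elbow, both sides vanish. Otherwise the interior edges between columns $j,j+1$ share a label $\alpha_j$, and those between rows $i,i+1$ share a label $\beta_i$. Both sides then equal
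\[
(y-y')\prod_j(y-\alpha_j)\prod_i(\beta_i-y')\prod_{\text{interior vertices }(i,j)}(\beta_i-\alpha_j).
\]
Apply $\omega$ to Proposition~\ref{pieri} for $G^*$ at $(0\,|\,{-y})$. It follows that the functions $\omega G^*_{\lambda'}$ satisfy \eqref{iter} in place of $G_\lambda$. Taking $\nu=\varnothing$ shows that they are dual to the $g_\lambda$, so $\omega G^*_{\lambda'}=G_\lambda$. The skew case follows from \eqref{branch}.
\end{proof}

\section{Strip deformations}

Now let $0\le q,t<1$ be arbitrary. Put $h_r=Q_{(r)}$ and $\partial=\partial/\partial p_1$, and let $U$ be multiplication by $e_1$. For an operator $X$ on $\Lambda$, write $X_{\lambda\mu}$ for the coefficient of $P_\lambda$ in $XP_\mu$. By \cite[VI.6--7]{mac}, the nonzero entries of $h_r$, $e_r$ and $\partial$ are positive. They correspond exactly to adding a horizontal $r$-strip, adding a vertical $r$-strip, and removing a box.

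Let $F$ be a strip deformation. Define the dual basis $f_\lambda=P_\lambda+(\text{lower degree})$ by
\[
\sum_\lambda F_\lambda(\bx)f_\lambda(\by)=\Pi(\bx,\by):=\sum_\lambda Q_\lambda(\bx)P_\lambda(\by).
\]
Replacing $\bx$ by $(\bx,\bx')$ gives $\Pi(\bx,\by)f_\mu(\by)=\sum_\lambda F_{\lambda/\mu}(\bx)f_\lambda(\by)$. So Definition~\ref{def} is equivalent to the following conditions.
\begin{itemize}
\item $h_rf_\mu$ lies in the span of the $f_\lambda$ with $\lambda/\mu$ a horizontal strip.
\item $e_rf_\mu$ lies in the span of the $f_\lambda$ with $\lambda/\mu$ a vertical strip.
\item $f_\lambda$ has no constant term for $\lambda\ne\varnothing$.
\end{itemize}
The loop weight $c_\mu$ is the coefficient of $f_\mu$ in $e_1f_\mu$.

\begin{lemma}\label{tri}
The function $f_\lambda$ lies in the span of the $P_\mu$ with $\mu\subseteq\lambda$.
\end{lemma}
\begin{proof}
This is proved in the Appendix.
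\end{proof}

Define the operator $S$ by $SP_\lambda=f_\lambda$, and write $S=1-T+\cdots$, where $T$ has degree $-1$ and the remaining terms have lower degree. Then
\begin{equation}\label{ops}
S^{-1}e_1S=U+C,\qquad S^{-1}e_2S=e_2+V+D,\qquad C=[T,U],\quad V=[T,e_2].
\end{equation}
Here $C=\mathrm{diag}(c_\mu)$, $D=\mathrm{diag}(d_\mu)$, and $V$ adds one box. For $\lambda=\mu+\square$, put $v(\mu,\lambda)=V_{\lambda\mu}/U_{\lambda\mu}$. Also put
\[
\varkappa=\frac{1-qt}{(1-q)(1+t)}.
\]

\begin{lemma}\label{rel}
There is a function $\tau$ on boxes, with $\tau(1,1)=0$, such that $T_{\mu,\mu+s}=\tau(s)\,\partial_{\mu,\mu+s}$ and $T$ has no other nonzero entries. Moreover:
\begin{itemize}
\item[(a)] $d_\lambda-d_\mu=v(\mu,\lambda)(c_\lambda-c_\mu)$ if $\lambda=\mu+\square$;
\item[(b)] $v(\nu,\lambda)=v(\mu,\nu)$ if $\mu\subsetneq\nu\subsetneq\lambda$ and $\lambda/\mu$ is a horizontal domino;
\item[(c)] $v(\nu,\lambda)=v(\mu,\nu)+\varkappa(c_\lambda-c_\mu)$ if $\mu\subsetneq\nu\subsetneq\lambda$ and $\lambda/\mu$ is a vertical domino.
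\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{tri}, $T$ removes one box. Let $s\ne s'$ be addable to $\mu$, and put $\lambda=\mu+s+s'$. Since $[T,U]$ is diagonal,
\[
T_{\mu+s',\lambda}\,U_{\lambda,\mu+s}=U_{\mu+s',\mu}\,T_{\mu,\mu+s}.
\]
The same holds for $\partial$, because $[\partial,U]=1$. So $T_{\mu,\mu+s}/\partial_{\mu,\mu+s}$ does not change when $s'$ is added to $\mu$, and hence depends only on $s$. We have $\tau(1,1)=0$ because $f_{(1)}=p_1$.

The first two operators in \eqref{ops} commute. In degree one this reads $[C,V]+[U,D]=0$, which is (a). In degree two it reads $[C,e_2]+[U,V]=0$. The entry of $e_2$ vanishes on a horizontal domino, which gives (b). Since $P_{(2)}=e_1^2-\varkappa^{-1}e_2$, the entry of $e_2$ on a vertical domino is $\varkappa$ times that of $U^2$, which gives (c).
\end{proof}

\begin{lemma}\label{unique}
Let $F,F'$ be strip deformations with the same loop weights. If $q=t$, assume also that $F_{(1)}(x)=F'_{(1)}(x)$ in one variable. Then $F=F'$.
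\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\section{Deformations of Schur functions}

\begin{proof}[Proof of Theorem~\ref{schur}]
By Corollary~\ref{omega} and \eqref{first}, $G$ is a strip deformation with $\tau(i,j)=\tau_{ij}$. The substitution $x_k\mapsto\phi(x_k)$ acts linearly on power sums. It therefore preserves specializations of each of the forms $p_r=x^r$ and $p_r=-(-x)^r$, and so preserves (H) and (V). It does not change $\tau$, since $\phi=x+O(x^3)$.

Conversely, let $F$ be a strip deformation, and define $a,b$ from its function $\tau$ by \eqref{tau}. All nonzero entries of $U$, $\partial$, $e_2$ equal $1$. So \eqref{ops} gives
\[
c_\mu=\sum_{s\text{ addable}}\tau(s)-\sum_{s\text{ removable}}\tau(s).
\]
Let $\lambda=\mu+s$. Either the east neighbor of $s$ is addable to $\lambda$, or its north neighbor is removable from $\mu$, but not both. Call that neighbor $s'$. Similarly, let $s''$ be the south neighbor if it is addable to $\lambda$, and otherwise the west neighbor, which is then removable from $\mu$. Put $u=\tau(s')-\tau(s)$ and $w=\tau(s)-\tau(s'')$. Then $c_\lambda-c_\mu=u-w$, and $V=[T,e_2]$ gives $v(\mu,\lambda)=c_\mu-w$. By Lemma~\ref{rel}(a),
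\begin{equation}\label{exact}
(c_\lambda^2-2d_\lambda)-(c_\mu^2-2d_\mu)=u^2-w^2.
\end{equation}

Choose $\mu$ so that $(i,j)$ is removable and both $(i,j+1)$ and $(i+1,j)$ are addable. Add the last two boxes in either order. For $(i,j+1)$, the value $u$ does not depend on the order, while $w$ is $a_{ij}$ if this box comes first and $b_{i,j+1}$ if it comes second. For $(i+1,j)$, the value $w$ does not depend on the order, while $u$ is $b_{ij}$ if it comes first and $a_{i+1,j}$ if it comes second. So \eqref{exact} gives
\[
a_{ij}^2+b_{ij}^2=a_{i+1,j}^2+b_{i,j+1}^2.
\]
By \eqref{tau} we also have $a_{ij}+b_{ij}=a_{i+1,j}+b_{i,j+1}$. Hence \eqref{pipe} holds.

The family $G$ of this labeling has the same $\tau$ as $F$, and so the same loop weights. Both $F_{(1)}(x)$ and $G_{(1)}(x)$ equal $x+a_{11}x^2+O(x^3)$. Thus there is a unique $\phi\in x+x^3\C[[x]]$ with $F_{(1)}(x)=G_{(1)}(\phi(x))$. Lemma~\ref{unique} now gives $F_\lambda(\bx)=G_\lambda(\phi(x_1),\phi(x_2),\dots)$. The labeling is unique because $F$ determines $\tau$.
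\end{proof}

\section{Deformations of Macdonald functions}

In this section $0<q,t<1$ and $q\ne t$. Put $\gamma=q/t$.

\subsection{Existence}
Write $[u,w]$ for the specialization $p_r\mapsto(u^r-w^r)/(1-t^r)$. Put $(u)_\lambda=\prod_{s\in\lambda}(1-u\chi_s)$ and $(u)^*_\lambda=\prod_{s\in\lambda}(1-u/\chi_s)$. We use the $q$-Pfaff--Saalsch\"utz sum
\begin{equation}\label{PS}
\sum_\mu\frac{(x)_\mu}{(z)_\mu}\,Q_{\lambda/\mu}[x,y]\,Q_{\mu/\nu}[y,z]=\frac{(x)_\nu(y)_\lambda}{(y)_\nu(z)_\lambda}\,Q_{\lambda/\nu}[x,z].
\end{equation}
It is a limiting case of Rains' Sears transformation \cite[Cor.~4.9]{rains}, which is also stated in \cite[\S3]{lw}. Replacing $(q,t)$ by $(1/q,1/t)$ shows that \eqref{PS} remains true if all symbols $(\cdot)$ are starred and all brackets are reversed.

For $\alpha,\beta\in\C$, define triangular matrices
\[
\Gamma(u,w)_{\lambda\mu}=Q_{\lambda/\mu}[u,w]\,\frac{(\alpha u)_\mu\,(\beta w)^*_\mu}{(\alpha w)_\lambda\,(\beta u)^*_\lambda}.
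\]
The two forms of \eqref{PS} give
\[
\Gamma(u,w)\Gamma(w,w')=\Gamma(u,w')=\Gamma(w,w')\Gamma(u,w).
\]
Since $\Gamma(u,u)=1$, the matrices $\Gamma(u,0)$ commute with each other, and $\Gamma(u,w)=\Gamma(u,0)\Gamma(w,0)^{-1}$. Write $\log\Gamma(u,0)=\sum_ru^rL_r/(1-t^r)$, and put $F_{\lambda/\mu}=(\exp\sum_rp_rL_r)_{\lambda\mu}$. Then $F_{\lambda/\mu}[u,w]=\Gamma(u,w)_{\lambda\mu}$.

The specializations in (H) and (V) are $[x,tx]$ and $[-qx,-x]$. So $F_\lambda=F_{\lambda/\varnothing}$ is a strip deformation. The diagonal of $\Gamma(x,tx)$ gives $c_\mu=(1-q)\sum_{s\in\mu}(\beta/\chi_s-\alpha\chi_s)$. This realizes all the weights in Theorem~\ref{macd}(i).

For (ii), start from the dual basis $f$ of this family. Let $\mathrm{ev}(H)$ be the coefficient of $f_{(1)}$ in $Hf_{(1)}$. This is a homomorphism $\Lambda\to\C$ that kills $f_\lambda$ for $|\lambda|\ge2$ and sends $f_{(1)}$ to $c_{(1)}$. Replace $f_{(1)}$ by $f_{(1)}-c_{(1)}$. Now the $f_\lambda$ with $\lambda\ne\varnothing$ span the ideal $\ker\mathrm{ev}$. The two strip conditions on $f$ persist, because nonempty rows and columns are horizontal and vertical strips over $(1)$, respectively.

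Finally apply the automorphism $p_r\mapsto p_r+\mathrm{ev}(p_r)$. It multiplies the generating series of the $h_r$ and of the $e_r$ by scalar series, and it removes the constant terms of the $f_\lambda$. The result is a strip deformation with loop weights (ii).

\subsection{Residue formulas}
Put
\[
\pi(r)=\frac{(1-r/t)(1-tr/q)}{(1-r)(1-r/q)},\qquad \varpi(r)=\frac{(1-qr)(1-tr/q)}{(1-r)(1-tr)}.
\]
Both functions equal $1$ at $0$ and $\infty$. Also $\pi(r)=\pi(q/r)$ and $\pi'(0)=(1-t)(t-q)/(qt)\ne0$.

For a partition $\mu$, let $z_i=q^{\mu_i}t^{1-i}$. If $\lambda/\mu$ is a vertical strip in the set of rows $J$, then by \cite[VI.6--7]{mac}
\begin{equation}\label{psi}
(e_{|J|})_{\lambda\mu}=\prod_{\substack{i<j\\ i\notin J,\ j\in J}}\pi(z_i/z_j),
\qquad
\partial_{\mu\lambda}=\frac{1-t}{1-q}\prod_{i>j}\pi(z_i/z_j)\quad\text{if }J=\{j\}.
\end{equation}
As in Kerov's work \cite{kerov}, we encode these numbers by residues. The following product telescopes:
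\[
\Psi_\mu(z):=\prod_{i\ge1}\pi(z_i/z)=\gamma\prod_{s\text{ addable}}\frac{z-\chi_s/\gamma}{z-\chi_s}\prod_{s\text{ removable}}\frac{z-\gamma\chi_s}{z-\chi_s}.
\]
The numbers $\chi_s$ increase strictly along the corners from northeast to southwest, and each is a simple pole of $\Psi_\mu$.

\begin{lemma}\label{res}
For every strip deformation,
\[
(\gamma-1)\,c_\mu=\sum_{s\text{ corner of }\mu}\tau(s)\Res_{z=\chi_s}\Psi_\mu(z)\frac{dz}z.
\]
If $\mu_1>\mu_2$ and $\lambda/\mu$ is a box in the first row, then $(\gamma-1)\,v(\mu,\lambda)$ is the same sum over the corners below the first row, with $\Psi_\mu(z)/\pi(z_1/z)$ in place of $\Psi_\mu(z)$.
\end{lemma}

\begin{proof}
The form $\pi(z_j/z)\,dz/z$ has residue $(\gamma-1)\frac{1-t}{1-q}$ at $z_j$ and the opposite residue at $z_j/q$. By \eqref{psi}, the residue in the lemma is therefore $(\gamma-1)\partial_{\mu,\mu+s}U_{\mu+s,\mu}$ for addable $s$, and $-(\gamma-1)U_{\mu,\mu-s}\partial_{\mu-s,\mu}$ for removable $s$. Now use $C=[T,U]$. In $V=[T,e_2]$, the operator $e_2$ acts in the rows $J=\{1,j\}$ with $j\ge2$. By \eqref{psi} this omits the factor with $i=1$, and $U_{\lambda\mu}=1$.
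\end{proof}

\subsection{Rigidity}
\begin{proof}[Proof of Theorem~\ref{macd}]
Existence was shown above, and uniqueness is Lemma~\ref{unique}. It remains to determine the loop weights of an arbitrary strip deformation.

Fix a partition $\nu$. For $m>\nu_1+1$ and $n>\ell(\nu)+1$, consider the partition with first row of length $m$ and first column of length $n$ that leaves $\nu$ when these are deleted. Let $c=c(m,n)$ be its loop weight, and put $\xi=q^m$, $\eta=t^{-n}$.

This partition has four \emph{outer} corners $(1,m+1)$, $(1,m)$, $(n+1,1)$, $(n,1)$, with $\chi=\xi,\ \xi/q,\ \eta,\ t\eta$. Its other corners, called \emph{inner}, are those of $\nu$ shifted by $(1,1)$. Its function $\Psi$ factors as
\[
\Psi^\nu(z)\,\pi(\xi/z)\,\varpi(\eta/z),
\]
where $\Psi^\nu$ is $\gamma$ times the product over the inner corners. The form $\pi(\xi/z)\,dz/z$ has residues $\rho,-\rho$ at $\xi,\xi/q$, and $\varpi(\eta/z)\,dz/z$ has residues $\rho',-\rho'$ at $\eta,t\eta$. Here $\rho,\rho'$ are nonzero constants.

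By Lemma~\ref{rel}(b), $v$ takes one value $v_n$ on all the steps $m\to m+1$. By (a), $d-v_nc$ does not depend on $m$. By (c), $v(\mu,\lambda)-\varkappa(c_\lambda+c_\mu)$ takes one value $w_m$ on all the steps $n\to n+1$. By (a), $d-\varkappa c^2-w_mc$ does not depend on $n$. Eliminating $d$, we obtain sequences $X_m,Y_n$ with
\begin{equation}\label{hook}
\varkappa c^2-v_nc+w_mc+X_m=Y_n.
\end{equation}

\smallskip
\emph{Step 1: there is a rational function $\tau^*$ with $\tau(s)=\tau^*(\chi_s)$ for all but finitely many boxes $s$ of the first row and column.}

Let $\mathcal S$ be the ring of complex sequences modulo those that vanish eventually. Put
\[
\Delta=(\xi-\eta)(\xi-q\eta)(\xi-t\eta)(\xi-qt\eta).
\]
Its four factors are distinct. By Lemma~\ref{res}, $\Delta c$ is a finite sum of products of a function of $m$ and a function of $n$. So \eqref{hook}, multiplied by $\Delta^2$, is an identity in $\mathcal S\otimes_\C\mathcal S$.

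Embed $K=\C(z)$ in the two copies of $\mathcal S$ by $z\mapsto(q^m)_m$ and $z\mapsto(t^{-n})_n$, and pass to $\mathcal S\otimes_K\mathcal S$. There $\xi=\eta$ and $\Delta=0$, so the image of $\Delta c$ has square zero. Only the corners $(1,m+1)$ and $(n+1,1)$ contribute to this image. Put $\sigma=(\tau(1,m+1))_m$ and $\sigma'=(\tau(n+1,1))_n$. Up to a nonzero factor from $K$, the image is $\sigma\otimes1-1\otimes\sigma'$. Thus
\[
\sigma^2\otimes1-2\sigma\otimes\sigma'+1\otimes\sigma'^2=0.
\]
If $\sigma'\notin K$, apply to the second factor a $K$-linear functional with $1\mapsto0$ and $\sigma'\mapsto1$. This gives $\sigma\in K$. So one of $\sigma,\sigma'$ lies in $K$. The relation then says $(\sigma-\sigma')^2=0$ in a copy of $\mathcal S$, which has no nilpotents. Hence $\sigma$ and $\sigma'$ are the same element $\tau^*$ of $K$.

\smallskip
\emph{Step 2: the following function lies in the span of $z^{-1},1,z$:}
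\[
\Phi=\tau^*\Psi^\nu-\Sigma,\qquad\text{where }\ \Sigma(z)=\sum_{s\text{ inner}}\frac{\tau(s)}{z-\chi_s}\Res_{\chi_s}\Psi^\nu.
\]

Apply the residue theorem to $\Sigma(z)\pi(\xi/z)\varpi(\eta/z)\,dz/z$, and to the same form without $\pi$. With $\delta=c-v_n$, Lemma~\ref{res} gives, for large $m$ and $n$,
\begin{align*}
(\gamma-1)\,v_n&=\rho'\big[\Phi(\eta)-\Phi(t\eta)\big]-\Sigma(0),\\
(\gamma-1)\,\delta&=\rho\big[\Phi(\xi)\varpi(\eta/\xi)-\Phi(\xi/q)\varpi(q\eta/\xi)\big]\\
&\quad+\rho'\big[\Phi(\eta)\big(\pi(\xi/\eta)-1\big)-\Phi(t\eta)\big(\pi(\xi/t\eta)-1\big)\big].
\end{align*}
For fixed large $m$ these are rational functions of $\eta$. By \eqref{hook}, the rational function
\begin{equation}\label{indep}
(2\varkappa-1)\,v_n\delta+\varkappa\delta^2+w_mc+X_m
\end{equation}
does not depend on $m$. Note that $2\varkappa-1=\frac{(1+q)(1-t)}{(1-q)(1+t)}\ne0$.

Suppose that $\Phi$ has a pole in $\C^*$. Take one of least modulus, say $p$, of order $k$. Then $\Phi(t\eta)$ is regular at $\eta=p$. For large $m$, the coefficient of $(\eta-p)^{-2k}$ in \eqref{indep} is a nonzero constant times
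\[
(2\varkappa-1)\big(\pi(\xi/p)-1\big)+\varkappa\big(\pi(\xi/p)-1\big)^2.
\]
This depends on $\xi$, a contradiction. So $\Phi$ is a Laurent polynomial.

Suppose that its degree is $k\ge2$. As $\eta\to\infty$, the leading terms of $v_n$ and $\delta$ are nonzero constant multiples of $(1-t^k)\eta^k$ and $\pi'(0)(1-t^{k-1})\,\xi\eta^{k-1}$. Since $2k-1>k$, the coefficient of $\eta^{2k-1}$ in \eqref{indep} is a nonzero multiple of $\xi$, again a contradiction. A pole of order $k\ge2$ at $0$ is excluded in the same way, using $\pi(r)=\pi(q/r)$.

\smallskip
\emph{Step 3: $\tau^*$ lies in the span of $z^{-1},1,z$, and $\tau(s)=\tau^*(\chi_s)$ for all $s$ outside the first row and column.}

By Step 2, $\tau^*=(\Phi+\Sigma)/\Psi^\nu$ has at most simple poles at $0$ and $\infty$. Its other poles are zeros of $\Psi^\nu$, for every $\nu$. The only zero of $\Psi^\varnothing$ is $1$, and the zeros of $\Psi^{(1)}$ are $q$, $1/t$, $\gamma^2$. So $\tau^*$ has no other poles. Since $\Phi$ has no residue at $\chi_s$, we get $\tau(s)=\tau^*(\chi_s)$ at each inner corner $s$. Every box outside the first row and column is an inner corner for some $\nu$.

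Let $c^*$ and $v^*$ be given by the formulas of Lemma~\ref{res} with $\tau^*(\chi_s)$ in place of $\tau(s)$. Evaluate them by the residues at $0$ and $\infty$. Adding a box $s$ multiplies $\Psi_\mu$ by $1+k\chi_s/z+\cdots$ at $\infty$ and by $1+k'z/\chi_s+\cdots$ at $0$, with constants $k,k'$. So there is a function $\vartheta(z)=Az+B/z$ such that
\begin{equation}\label{add}
c^*_\mu=c^*_\varnothing+\sum_{s\in\mu}\vartheta(\chi_s),\qquad
v^*=v_0+\sum_{\substack{s\in\mu\\ s\text{ below row }1}}\vartheta(\chi_s),
\end{equation}
where $v_0$ is a constant.

\smallskip
\emph{Step 4: $\tau(s)=\tau^*(\chi_s)$ for all $s\ne(1,1)$.}

Take $\nu=\varnothing$ and $n$ large. For large $m$ we have $c=c^*$. So \eqref{add} and \eqref{hook} show that $v_n$ and $Y_n$ are Laurent polynomials in $\eta$. Now fix any $m\ge2$. By Lemma~\ref{res}, $c$ is a rational function of $\eta$. By \eqref{hook} it is integral over $\C[\eta^{\pm1}]$, so it has no poles in $\C^*$.

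On the other hand, $c-c^*$ is a combination, with nonzero constant coefficients, of the two terms
\[
\big(\tau(s)-\tau^*(\chi_s)\big)\,\varpi(\eta/\chi_s),\qquad s=(1,m),\ (1,m+1).
\]
The two functions $\varpi(\eta/\chi_s)$ have different poles, because $q\ne t$. So both terms vanish. This settles the first row.

The first column follows by symmetry. Indeed, after rescaling and conjugating the indices, the functions $\omega_{q,t}f_\lambda$ are the dual basis of a strip deformation for $(t,q)$. Its function $\tau$ is a nonzero constant multiple of the transpose of ours.

\smallskip
\emph{Step 5: the first box.}

The box $(1,1)$ is a corner only of $\varnothing$ and $(1)$, and it enters their loop weights with opposite coefficients. So $c_\lambda=c^*_\lambda$ for $|\lambda|\ge2$, and $c_\varnothing+c_1=c^*_\varnothing+c^*_1$. By \eqref{add} and Lemma~\ref{rel}(b),(c),
\begin{align*}
v(1,2)&=v(\varnothing,1)=v_0,& v(1,11)&=v_0+\varkappa(c_{11}-c_\varnothing),\\
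v(11,21)&=v_0+\vartheta(1/t),& v(2,21)&=v(21,22)=v_0+\vartheta(1/t)+\varkappa(c_{22}-c_{11}).
\end{align*}
Compute $d_{21}-d_1$ along the two paths by Lemma~\ref{rel}(a). This gives
\[
\varkappa(c_{11}-c_\varnothing)(c_{11}-c_1)=\vartheta(1/t)\big[\vartheta(1/t)-\vartheta(q)+\varkappa\vartheta(q)+\varkappa\vartheta(q/t)\big].
\]
The bracket equals $\varkappa(\vartheta(1)+\vartheta(1/t))$, as one checks for $\vartheta=z$ and $\vartheta=1/z$. So the right side is $\varkappa(c_{11}-c^*_\varnothing)(c_{11}-c^*_1)$. Therefore $\{c_\varnothing,c_1\}=\{c^*_\varnothing,c^*_1\}$. Since $c_\varnothing=0$, the two possibilities are (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nogo}]
The loop weights in Theorem~\ref{macd} satisfy $c_{32}-c_{31}-c_{22}+c_{21}=0$, and this relation passes to the limit. For $G^\beta$ the left side is $-\beta(2-2-1+2)=-\beta$.
\end{proof}

\appendix
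\section{Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{tri}]
Fix $n,m\ge0$ and let $\mathcal H=\{\lambda:\lambda_{n+1}\le m\}$. Let $W$ be the span of the products $h_{r_1}\cdots h_{r_n}e_{k_1}\cdots e_{k_m}$ with all $r_i,k_j\ge0$. Adding $n$ horizontal and $m$ vertical strips to $\varnothing$ produces a partition in $\mathcal H$. So $W$ lies in the span of $\{P_\lambda\}_{\lambda\in\mathcal H}$, and also in the span of $\{f_\lambda\}_{\lambda\in\mathcal H}$.

For $\lambda\in\mathcal H$, take $r_i=\lambda_i$, and let $k_j$ be the column lengths of the part of $\lambda$ below row $n$. Order $\mathcal H$ lexicographically by the sequences $(r_1,\dots,r_n,k_1,\dots,k_m)$. By the Pieri rules, the product attached to $\lambda$ is a positive multiple of $P_\lambda$ plus later terms. So $W$ equals the first span. Counting dimensions in degrees at most $N$, for each $N$, shows that it equals the second as well.

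Thus, if the box $(n+1,m+1)$ is not in $\lambda$, it is not in any $\mu$ for which $P_\mu$ occurs in $f_\lambda$.
\end{proof}

\begin{lemma}\label{rook}
Let $X$ be a homogeneous operator of degree $m\ge0$ such that $X_{\lambda\mu}=0$ unless $\lambda/\mu$ is a rook strip. If $[X,U]=0$ and $X(1)=0$, then $X=0$.
\end{lemma}

\begin{proof}
For $m=0$, $X$ is diagonal and commutes with $U$, so it is a scalar. Let $m\ge1$. Encode a partition by its boundary path, a word in north and east steps $N,E$. Adding a box replaces $NE$ by $EN$. A rook strip $\lambda/\mu$ is then a word with $m$ markers $*$, each standing for $NE$ in $\mu$ and for $EN$ in $\lambda$.

Suppose that $\lambda/\mu$ consists of a domino, with first box $s$ and second box $s'$, and $m-1$ isolated boxes. The corresponding entry of $[X,U]=0$ reads
\[
X_{\lambda,\mu+s}\,U_{\mu+s,\mu}=U_{\lambda,\lambda-s'}\,X_{\lambda-s',\mu}.
\]
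Hence exchanging a marker with an adjacent letter multiplies an entry of $X$ by a nonzero number. For $m=1$ it preserves the ratio $X_{\lambda\mu}/U_{\lambda\mu}$.

For $m\ge2$ we may therefore assume that two markers are adjacent. Let $\kappa$ be obtained from $\mu$ by replacing this factor $NENE$ with $NNEE$. The entry $[X,U]_{\lambda\kappa}$ has the single term $X_{\lambda\mu}U_{\mu\kappa}$, so $X_{\lambda\mu}=0$.

For $m=1$, the ratio is a function $x$ of the word with the marker erased. The entry of $[X,U]$ at a word $W{*}{*}W'$ is a positive multiple of $x(WENW')-x(WNEW')$. So $x$ is constant, and it is zero because $X(1)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{unique}]
Suppose that $F\ne F'$. Let $R$ be the top nonzero homogeneous component of $S-S'$, of degree $-k\le-1$. For $H\in\Lambda$ homogeneous of degree $r$, the component of $S^{-1}HS-S'^{-1}HS'$ of degree $r-k$ is $[H,R]$. Hence $[R,e_r]$ is supported on vertical strips, $[R,h_r]$ is supported on horizontal strips, and $[R,U]=0$. Applying these operators to $1$ gives
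\[
R(e_{n+k})=(-1)^k\alpha_ne_n,\qquad R(h_{n+k})=\beta_nh_n
\]
for some scalars $\alpha_n,\beta_n$. We have $\alpha_0=\beta_0=0$, since $f_\lambda$ and $f'_\lambda$ have the same constant term.

We claim that $R$ is a derivation. Let $R'$ be the derivation that agrees with $R$ on the $e_r$, and put $Z=R-R'$. Then $[Z,e_1]=0$. Suppose that $Z$ commutes with $e_1,\dots,e_{r-1}$. Then $[Z,h_r]$ is a nonzero constant times $[Z,e_r]$. Applying this to $1$ gives $R'(h_r)=R(h_r)$. So $[Z,h_r]$ is supported on horizontal strips, while $[Z,e_r]$ is supported on vertical strips. Thus $[Z,e_r]$ is supported on rook strips. It commutes with $U$ and kills $1$, so it vanishes by Lemma~\ref{rook}. By induction $Z$ commutes with $\Lambda$, and so $Z=0$.

Let $n$ be minimal with $\alpha_n\ne0$. Then $R(h_{n+k})$ is a nonzero multiple of $e_n$, which forces $n=1$. So $\alpha_1,\beta_1\ne0$. The coefficient of $Q_{(k+1)}$ in $F_{(1)}-F'_{(1)}$ is $-R_{(1),(k+1)}\ne0$. This settles the case $q=t$.

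Let $q\ne t$, and put $\epsilon_n=(1-t^n)/(1-q^n)$. Apply the derivation $R$ to
\[
\log\sum_r(-1)^re_ry^r=-\sum_r\frac{p_r}ry^r,\qquad \log\sum_rh_ry^r=\sum_r\epsilon_r\frac{p_r}ry^r.
\]
This gives two expressions for $R(p_{n+k})$. Comparing their coefficients of $p_n$ and of $p_ip_j$, we get
\begin{gather}
\epsilon_{n+k}\,\alpha_n=\epsilon_n\beta_n,\label{lin}\\
\epsilon_{i+j+k}(\alpha_{i+j}-\alpha_i-\alpha_j)+\epsilon_i\epsilon_j(\beta_{i+j}-\beta_i-\beta_j)=0.\label{quad}
\end{gather}
With $\theta=\max(q,t)$ we have $\epsilon_n=1\pm\theta^n+o(\theta^n)$. The case $i=1$ gives $\alpha_{j+1}=(1+O(\theta^j))\alpha_j+O(1)$, so $\alpha_j=O(j)$. Now let $j\to\infty$ in \eqref{quad} with $i$ fixed, and use \eqref{lin}:
\[
(1+\epsilon_i)(\alpha_{i+j}-\alpha_j)\longrightarrow(1+\epsilon_{i+k})\,\alpha_i.
\]
In particular $\alpha_{j+1}-\alpha_j$ has a limit $L\ne0$, and then $\alpha_i=Li\,(1+\epsilon_i)/(1+\epsilon_{i+k})$ for all $i$. Putting $\delta=\pm(1-\theta^k)/2$, we obtain
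\[
\alpha_j=Lj\big(1+\delta\theta^j+o(\theta^j)\big),\qquad\beta_j=Lj\big(1-\delta\theta^j+o(\theta^j)\big).
\]
The terms of order $j\theta^j$ in \eqref{quad} for $i=1$ now give $L\delta(\theta-1)(1-\epsilon_1)=0$. This is impossible, because $\epsilon_1\ne1$.
\end{proof}

\end{document}
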